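\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The sharp John--Nirenberg inequality]
{A short proof of the sharp John--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Lerner proved that the John--Nirenberg inequality on an interval holds in the form
$$
|\{x\in I_0:|f(x)-f_{I_0}|>\alpha\}|\le \frac12e^{4/e}|I_0|\exp\Big(-\frac{2\alpha}{e\|f\|_{*}}\Big),
$$
and that the factor $\frac12e^{4/e}$ is optimal. We give a short self-contained proof. It rests on a one-line comparison of two sunrise sets and on the convexity of the exponential function.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a real-valued integrable function on a bounded interval $I_0$. Its mean and its mean oscillation over a subinterval $I$ are
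$$
f_I=\frac1{|I|}\int_If\qquad\text{and}\qquad \Omega(f;I)=\frac1{|I|}\int_I|f-f_I|.
$$
The space $BMO(I_0)$ consists of those $f$ for which $\|f\|_*=\sup_{I\subset I_0}\Omega(f;I)$ is finite. We disregard constant functions, so that $\|f\|_*>0$.

John and Nirenberg \cite{JN} showed that the distribution function of $|f-f_{I_0}|$ decays exponentially when $f\in BMO(I_0)$. The exact rate is due to Korenovskii \cite{K}: with an absolute constant $C_1$,
\begin{equation}\label{jn}
|\{x\in I_0:|f(x)-f_{I_0}|>\alpha\}|\le C_1|I_0|\exp\Big(-\frac{2\alpha}{e\|f\|_{*}}\Big)\quad(\alpha>0),
\end{equation}
and no larger number can replace $2/e$ in the exponent. His argument gives $C_1=e^{1+2/e}$. Lerner \cite{L} determined the optimal value.

\begin{theorem}[Lerner]\label{mr}
The smallest constant $C_1$ such that \eqref{jn} holds for all $f\in BMO(I_0)$ is $\frac12e^{4/e}$.
\end{theorem}

The proof in \cite{L} applies the Riesz sunrise lemma recursively and dominates $|f-f_{I_0}|$ pointwise by a series of characteristic functions. The resulting bound is optimized over a parameter for each $\alpha$, and the theorem is reduced to the monotonicity of the sequence
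$$
2\bigg(\frac{\exp\big(\frac1e(1+1/m)^m\big)}{(1+1/m)^m}\bigg)^{m+1},\qquad m=1,2,\dots.
$$

The proof below needs no recursive decomposition, no optimization and no such sequence. We use the sunrise lemma on $I_0$ only, and compare the sets that it produces at two arbitrary levels (Theorem~\ref{two}). This reduces \eqref{jn} to one bounded range of levels, on which it follows from convexity and the inequality $e^{2/e}\ge2$.

The use of the sunrise lemma for sharp $BMO$ estimates comes from Klemes \cite{Kl} and Korenovskii \cite{K}. From \cite{L} we take the separate treatment of the two tails by means of \eqref{half}, and also the extremal function, whose norm we compute more briefly. Recursions in the level go back to \cite{JN}, and comparing Calder\'on--Zygmund sets at two heights is a standard way to obtain the inequality with non-sharp constants. A recent sunrise recursion of Zhang \cite{Z} gives sharp constants for functions of bounded lower oscillation. For the quadratic $BMO$ norm, the sharp weak-form inequality was found by Vasyunin and Volberg \cite{VV} using Bellman functions.

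\section{Proof of Theorem \ref{mr}}
Write $a_+=\max(a,0)$. Since $f-f_I$ has integral zero over $I$,
\begin{equation}\label{half}
\int_I(f-f_I)_+=\frac12\,\Omega(f;I)\,|I|.
\end{equation}

We begin with the sunrise lemma of F. Riesz, in the form used in \cite{Kl,L}. A proof is included to keep the paper self-contained.

\begin{lemma}\label{sun}
Let $f\in L^1[0,1]$ have mean zero, and let $t\ge0$. There is an open set $U_t\subset(0,1)$, possibly empty, such that $f_J=t$ for each component $J$ of $U_t$, and $f\le t$ a.e. outside $U_t$.
\end{lemma}

\begin{proof}
Put $F(x)=\int_0^x(f-t)$, so that $F(0)=0$ and $F(1)=-t$. The set
$$
K=\{0\}\cup\{x\in[0,1]: F(y)\le F(x)\le0\ \text{ for all }y\in[x,1]\}
$$
is closed and contains $0$ and $1$, and $F$ is non-increasing on $K$. Moreover, $F(K)=[-t,0]$: by the intermediate value theorem, the last point at which $F$ takes a given value in $[-t,0]$ exists and belongs to $K$.

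Let $U_t=[0,1]\setminus K$. If $J=(a,b)$ is a component of $U_t$, then $F(a)=F(b)$, for otherwise $F(K)$ would omit the values in between. This means that $f_J=t$. Almost every $x\in K$ is a limit point of $K$ at which $F'(x)=f(x)-t$. Taking difference quotients along $K$, we get $f(x)\le t$ at such points.
\end{proof}

\begin{theorem}\label{two}
Let $f\in BMO([0,1])$ have mean zero, and let $U_t$ be the sets from Lemma \ref{sun}. Then
\begin{equation}\label{key}
(t-s)|U_t|\le\frac{\|f\|_*}2\,|U_s|\qquad(0\le s<t).
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ run over the components of $U_s$. By Lemma \ref{sun} and \eqref{half},
\[
(t-s)|U_t|=\int_{U_t}(f-s)\le\int_0^1(f-s)_+
=\sum_J\int_J(f-f_J)_+\le\frac{\|f\|_*}2|U_s|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
By an affine change of variable we may assume that $I_0=[0,1]$.

For the lower bound on $C_1$, consider Lerner's function $f=\chi_{[0,1/4]}-\chi_{[3/4,1]}$. Given a subinterval $I$, let $p$ and $q$ be the proportions of $I$ on which $f=1$ and $f=-1$, respectively. By symmetry we may suppose that $p\ge q$. Then $f_I=p-q\ge0$, and \eqref{half} gives
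$$
\Omega(f;I)=2p(1-p+q).
$$
If $q=0$, this is at most $1/2$. If $q>0$, then $I$ contains $(1/4,3/4)$, which is twice as long as the set $\{f=1\}$. Hence $1-p-q\ge2p$, and $\Omega(f;I)\le4p(1-2p)\le1/2$. As $\Omega(f;I_0)=1/2$, we have $\|f\|_*=1/2$. For $0<\alpha<1$, inequality \eqref{jn} now reads $\frac12\le C_1e^{-4\alpha/e}$. Letting $\alpha\to1$ gives $C_1\ge\frac12e^{4/e}$.

For the upper bound, let $f\in BMO(I_0)$ be normalized by $f_{I_0}=0$ and $\|f\|_*=2$. We have to show that
\begin{equation}\label{goal}
|\{|f|>t\}|\le\frac2{\varphi(t)}\quad(t>0),\qquad\text{where }\ \varphi(t)=4e^{(t-4)/e}.
\end{equation}
The inequality $e^x\ge ex$ at $x=2/e$ gives $e^{2/e}\ge2$. Thus
\begin{equation}\label{values}
\varphi(2)\le2,\qquad\varphi(4)=4,\qquad\varphi(2+e)=e\varphi(2)\le2e.
\end{equation}
In particular, \eqref{goal} holds for $t\le2$, where its right-hand side is at least~$1$. It remains to prove that
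\begin{equation}\label{one}
\varphi(t)|U_t|\le1\qquad(t\ge2).
\end{equation}
Indeed, $|\{f>t\}|\le|U_t|$, so \eqref{one} applied to $f$ and to $-f$ yields \eqref{goal}.

Taking $s=0$ and then $s=2$ in \eqref{key}, we obtain
$$
t|U_t|\le1\quad(t>0),\qquad 2(t-2)|U_t|\le2|U_2|\le1\quad(t>2).
$$
Since $\varphi$ is convex, the endpoint values in \eqref{values} show that
$$
\varphi(t)\le t\ \text{ on }[2,4],\qquad \varphi(t)\le2(t-2)\ \text{ on }[4,2+e].
$$
Hence \eqref{one} holds on $[2,2+e]$, an interval of length $e$. By \eqref{key} once more,
$$
\varphi(t+e)|U_{t+e}|=\varphi(t)\cdot e|U_{t+e}|\le\varphi(t)|U_t|,
$$
and so \eqref{one} holds for all $t\ge2$.
\end{proof}

\end{document}
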